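\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Scaling limits of non-intersecting squared Bessel paths\\
from a line and a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ non-intersecting squared Bessel paths of parameter
$\alpha>-1$ that run from a point $a>0$ to the origin. Kuijlaars,
Mart\'{\i}nez-Finkelshtein and Wielonsky found their limiting density and
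their sine, Airy and Bessel scaling limits by analyzing a $3\times3$
Riemann--Hilbert problem. We give a short, self-contained proof of these four
results. The correlation kernel is a double contour integral of an elementary
function. In suitable real coordinates, the real part of the phase is convex in
one variable and concave in the other, and as a consequence the contours can be
taken to be a vertical line and a circle. These cross in the bulk, touch at a
soft edge, and are disjoint outside the support. All limits then follow by
dominated convergence.
\end{abstract}

\section{Introduction}

Non-intersecting diffusions are a basic source of determinantal point
processes. By the theorem of Karlin and McGregor \cite{KM}, their positions at a
fixed time form a biorthogonal ensemble in the sense of Borodin \cite{Bo}. All
correlation functions are thus determinants built from one kernel $K_n$. As the
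number $n$ of paths grows, one expects $K_n$ to have the local limits known from
random matrix theory.

Kuijlaars, Mart\'{\i}nez-Finkelshtein and Wielonsky \cite{KMW1} confirmed this
for squared Bessel paths with a common starting point $a>0$ and common endpoint
$0$. They determined the limiting density, whose support reaches the origin at a
critical time $t^*$. For $t\neq t^*$ they obtained the sine kernel in the bulk,
the Airy kernel at the soft edges and the Bessel kernel at the hard edge. Their
proof is a steepest descent analysis of the $3\times3$ Riemann--Hilbert (RH)
problem for the multiple orthogonal polynomials of Coussement and Van Assche
\cite{CV}. It uses four transformations, a three-sheeted Riemann surface, a
global parametrix and three local ones. The origin at time $t^*$ is the subject
of a second RH analysis \cite{KMW2}.

The kernel can also be written as a double integral with Bessel functions in the
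integrand, see Ben Arous and P\'ech\'e \cite{BP}, Desrosiers and Forrester
\cite{DF}, and Katori and Tanemura \cite{KT}. In \cite{BP} such a formula is
used to prove universality for a class of sample covariance matrices. Limits at
the origin were derived in this way by Delvaux and Vet\H{o} \cite{DV}, Forrester
and Liu \cite{FL}, and recently Kuan \cite{Ku}. Away from the origin this route
needs asymptotics of Bessel functions of large complex argument, together with a
construction of contours.

Our aim is to prove all four limit theorems of \cite{KMW1} by elementary means.
There are two steps. First, the Laplace transform of the modified Bessel weights
is elementary, and this gives a double integral for $K_n$ with the phase
\[
 F(s)=x(s-1)+\frac bs+\log\Bigl(1-\frac1s\Bigr)
\]
and with no special functions in it (Section \ref{sec:integral}). Second, in the
half-plane $\Re s>1/2$ the function $\Re F$ is convex in the coordinate $\Re s$
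and concave in the coordinate $|1-1/s|^2$. The coordinate curves through its
minimax point are a line and a circle, and they serve as contours for every
$x>0$ (Section \ref{sec:contours}). The two global estimates that we need are
then the positivity of a square and the inequality $\log z\le z-1$. We use no
asymptotic expansion of a special function and trace no level curves. The parity
of $n$ and the sign of $\alpha$ play no role, and $t=t^*$ need not be excluded.

The general method is not new. The double integral has the form found by Kieburg
\cite[Corollary III.3]{Ki} for polynomial ensembles of derivative type. That
formula was extended by Claeys and Zhang \cite{CZ}, who also record the sine term
produced by intersecting contours. The regularity assumed in \cite{CZ} fails here
when $\alpha<0$, and we give a direct derivation. Saddle point analysis of such
integrals goes back to Br\'ezin and Hikami \cite{BH} and Johansson \cite{Jo}. We
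obtain the sine kernel from the crossing of the contours, as in Okounkov
\cite{Ok}. The cubic rescaling at a soft edge and the inversion at a hard edge
are also standard, see e.g.\ \cite{HHN,Ok}. What we add is the use of this form
of the kernel for the present model, and the choice of contours in Lemma
\ref{lem:contours}, which we have not seen elsewhere.

\section{Statement of results}

\subsection{The paths at a fixed time}

Fix $\alpha>-1$ and $a>0$. The squared Bessel process has transition density
\[
 p_t(x,y)=\frac1{2t}\Bigl(\frac yx\Bigr)^{\alpha/2}e^{-(x+y)/(2t)}
 I_\alpha\Bigl(\frac{\sqrt{xy}}t\Bigr),\qquad x,y>0 .
\]
Following \cite{KMW1}, we let $n$ paths run for a time $1/(2n)$ and observe them
at time $t/(2n)$, where $0<t<1$. Put
\[
 \sigma=t(1-t),\qquad b=\frac{a(1-t)}t,\qquad t^*=\frac a{a+1}.
\]
Then $t<t^*$, $t=t^*$ and $t>t^*$ correspond to $b>1$, $b=1$ and $b<1$. For
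$j\ge1$ and $x>0$ let
\begin{equation}\label{weights}
 w_j(x)=x^{(\alpha+j-1)/2}\,e^{-nx/\sigma}\,
 I_{\alpha+j-1}\bigl(2n\sqrt{bx/\sigma}\bigr).
\end{equation}

For non-intersecting paths with distinct starting points $a_j$ and distinct
endpoints $a_j'$, the joint density of the positions is proportional to
$\det[p_{t/(2n)}(a_j,x_k)]\det[p_{(1-t)/(2n)}(x_k,a_j')]$, by \cite{KM}. Discard
the factors that do not depend on the $x_k$. The entries of the first determinant
become $e^{-nx/t}(x/a_j)^{\alpha/2}I_\alpha(2n\sqrt{a_jx}/t)$, and
differentiation in $a_j$ raises $\alpha$ by one, up to the factor $n/t$. The
entries of the second become $e^{-nx/(1-t)}$ times a power series in $a_j'x$
with positive coefficients. In the confluent limit $a_j\to a$, $a_j'\to0$, which
defines the model, the density is therefore
\begin{equation}\label{ensemble}
 \frac1{Z_n}\det\bigl[x_k^{j-1}\bigr]_{j,k=1}^n\,
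 \det\bigl[w_j(x_k)\bigr]_{j,k=1}^n .
\end{equation}

\subsection{The correlation kernel}

Let $P_0,\dots,P_{n-1}$ be a basis of the polynomials of degree less than $n$,
and let $Q_0,\dots,Q_{n-1}$ be a basis of the span of $w_1,\dots,w_n$, such that
$\int_0^\infty P_jQ_k\,dx=\delta_{jk}$. We exhibit such bases in Section
\ref{sec:integral}. The correlation kernel of \eqref{ensemble} is \cite{Bo}
\begin{equation}\label{kernel}
 K_n(x,y)=\sum_{k=0}^{n-1}P_k(x)Q_k(y),\qquad x,y>0,
\end{equation}
and it does not depend on the choice of the bases.

This is the kernel studied in \cite{KMW1}. Indeed, by the recurrence
$I_\nu(z)-I_{\nu+2}(z)=2(\nu+1)I_{\nu+1}(z)/z$, the function $xw_j-w_{j+2}$ is a
constant multiple of $w_{j+1}$. So $w_1,\dots,w_n$ have the same span as the
first $n$ of the functions $w_1,w_2,xw_1,xw_2,\dots$ used there. The expression
of \eqref{kernel} through a RH problem is the Christoffel--Darboux formula of
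\cite{DK}, which we shall not need.

\subsection{The cubic equation}

As in \cite{KMW1}, the limits are described by the roots $\zeta$ of
\begin{equation}\label{cubic}
 x=\frac{1-\sigma(1-b)\zeta}{\zeta(1-\sigma\zeta)^2}.
\end{equation}

\begin{proposition}\label{prop:cubic}
For each $x>0$, equation \eqref{cubic} has exactly one root in
$(1/\sigma,\infty)$, and this root is simple. There are numbers $0\le p_+<q$ such
that the other two roots are non-real if $p_+<x<q$, coincide if $x\in\{p_+,q\}$,
and are real and distinct for all other $x>0$. We have $p_+>0$ if and only if
$t<t^*$. The arithmetic mean $\theta(x)$ of these two roots is a smooth function
of $x>0$, and it is bounded if $t>t^*$.
\end{proposition}

The proof is in Section \ref{sec:contours}. Thus $q$, and $p_+$ when it is not
zero, are the positive branch points of \eqref{cubic}, in agreement with the
notation of \cite{KMW1}. We put
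\begin{equation}\label{gauge}
 \widetilde K_n(x,y)=\exp\Bigl(-n\int_y^x\theta(r)\,dr\Bigr)K_n(x,y).
\end{equation}
The prefactor has the form $h(x)/h(y)$, so $\widetilde K_n$ and $K_n$ have the
same correlation functions.

\subsection{The limit theorems}

The following are Theorems 2.4, 2.7, 2.8 and 2.9 of \cite{KMW1}.

\begin{theorem}\label{thm:density}
For every $t\in(0,1)$ and $x>0$ the limit
$\rho(x)=\lim_{n\to\infty}\frac1nK_n(x,x)$ exists. If $p_+<x<q$, then
$\rho(x)=\frac1\pi|\Im\zeta|$, where $\zeta$ is a non-real root of
\eqref{cubic}. For all other $x>0$ we have $\rho(x)=0$.
\end{theorem}

\begin{theorem}\label{thm:sine}
Let $t\in(0,1)$ and $p_+<x^*<q$. Then, locally uniformly in $x,y\in\R$,
\[
 \lim_{n\to\infty}\frac1{n\rho(x^*)}
 \widetilde K_n\Bigl(x^*+\frac x{n\rho(x^*)},x^*+\frac y{n\rho(x^*)}\Bigr)
 =\frac{\sin\pi(x-y)}{\pi(x-y)} .
\]
\end{theorem}

\begin{theorem}\label{thm:airy}
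Let $t\in(0,1)$. There is $c>0$ such that, locally uniformly in $x,y\in\R$,
\[
 \lim_{n\to\infty}\frac1{cn^{2/3}}
 \widetilde K_n\Bigl(q+\frac x{cn^{2/3}},q+\frac y{cn^{2/3}}\Bigr)
 =\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}.
\]
If $t<t^*$, then the same limit holds, with another constant $c>0$, for the
arguments $p_+-x/(cn^{2/3})$ and $p_+-y/(cn^{2/3})$.
\end{theorem}

\begin{theorem}\label{thm:bessel}
Let $t>t^*$ and $c=4(1-b)/\sigma$. Then for $x,y>0$,
\[
 \lim_{n\to\infty}\frac1{cn^2}K_n\Bigl(\frac x{cn^2},\frac y{cn^2}\Bigr)
 =\Bigl(\frac yx\Bigr)^{\alpha/2}\,
 \frac{J_\alpha(\sqrt x)\sqrt y\,J_\alpha'(\sqrt y)
      -\sqrt x\,J_\alpha'(\sqrt x)J_\alpha(\sqrt y)}{2(x-y)} .
\]
\end{theorem}

\begin{remark}
Theorems \ref{thm:density} and \ref{thm:bessel} hold equally for $K_n$ and
$\widetilde K_n$, the latter because $\theta$ is bounded when $t>t^*$. In
\cite{KMW1} the sine and Airy limits are stated for $t\ne t^*$ and are written
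without a conjugating factor. They have to be read up to such a factor. Indeed,
Theorem \ref{thm:sine} shows that the bulk limit of $K_n$ itself is the sine
kernel times $e^{\theta(x^*)(x-y)/\rho(x^*)}$, and we shall see that $\theta$ is
strictly increasing, so that it vanishes at one point at most.
\end{remark}

\begin{remark}
The RH analysis also provides error terms and asymptotics of the multiple
orthogonal polynomials. These are not part of the four theorems, and we do not
pursue them.
\end{remark}

The parameter $\sigma$ only fixes the unit of length. Replacing $K_n(x,y)$ by
$\sigma K_n(\sigma x,\sigma y)$ and $\zeta(x)$ by $\sigma\zeta(\sigma x)$ amounts
to putting $\sigma=1$ in \eqref{weights} and \eqref{cubic}, with $b$ unchanged.
All the above statements are compatible with this change, and so \emph{from now
on we take $\sigma=1$}, with $b>0$ arbitrary.

\section{A double integral for the kernel}\label{sec:integral}

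Powers have their principal values. By a \emph{Hankel contour} we mean a simple,
piecewise smooth curve in $\C\setminus(-\infty,0]$ that arrives from $-\infty$
along a horizontal half-line below the real axis and returns along one above it.
Let $\Sigma$ be such a contour, and let $\nu>-1$, $A>0$ and $B\in\R$. Expanding
$e^{B/s}$ and using Hankel's integral for $1/\Gamma$, we get Schl\"afli's formula
\begin{equation}\label{schlafli}
 \frac1{2\pi i}\int_\Sigma e^{As+B/s}\frac{ds}{s^{\nu+1}}
 =\sum_{k=0}^\infty\frac{A^{\nu+k}B^k}{k!\,\Gamma(\nu+k+1)}
 =\begin{cases}
  (A/B)^{\nu/2}I_\nu(2\sqrt{AB}),&B>0,\\
  (A/|B|)^{\nu/2}J_\nu(2\sqrt{A|B|}),&B<0.
 \end{cases}
\end{equation}
Termwise integration shows that the Laplace transform of this series in the
variable $A$ is $e^{B/v}v^{-\nu-1}$, for $\Re v>0$.

Define
\[
 F(s;x)=x(s-1)+\frac bs+\log\Bigl(1-\frac1s\Bigr).
\]
The branch of the logarithm has no effect on $e^{nF}$, $\Re F$ or
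$F'=\partial F/\partial s$.

\begin{proposition}\label{prop:integral}
Let $\gamma$ be a positively oriented, piecewise smooth Jordan curve in $\Re v>0$
that surrounds $1$. Let $\Sigma$ be a Hankel contour that meets $\gamma$ in at
most finitely many points, and let $\Sigma_0$ be the part of $\Sigma$ inside
$\gamma$. Then for $x,y>0$,
\begin{equation}\label{double}
 K_n(x,y)=\frac n{2\pi i}\int_{\Sigma_0}e^{n(y-x)(s-1)}\,ds
 +\frac n{(2\pi i)^2}\int_\Sigma\oint_\gamma
 e^{n(F(s;y)-F(v;x))}\,\frac{v^\alpha}{s^\alpha}\,\frac{dv\,ds}{s-v}.
\end{equation}
\end{proposition}

\begin{proof}
For $0\le k<n$ put
\begin{align*}
 P_k(x)&=\frac1{2\pi i}\oint_\gamma e^{-n(x(v-1)+b/v)}
   \Bigl(1-\frac1v\Bigr)^{-k-1}v^{\alpha-1}\,dv,\\
 Q_k(y)&=\frac n{2\pi i}\int_\Sigma e^{n(y(s-1)+b/s)}
   \Bigl(1-\frac1s\Bigr)^{k}s^{-\alpha-1}\,ds.
\end{align*}
The first integral is a residue at a pole of order $k+1$ at $v=1$, so $P_k$ is a
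polynomial of degree $k$. In the second, expand $(1-1/s)^k$ and apply
\eqref{schlafli} with $A=ny$ and $B=nb$. This shows that $Q_k$ is a linear
combination of $w_1,\dots,w_{k+1}$, and that
\[
 \int_0^\infty e^{-ny(v-1)}Q_k(y)\,dy
 =e^{nb/v}\Bigl(1-\frac1v\Bigr)^kv^{-\alpha-1},\qquad\Re v>0 .
\]
The integral converges absolutely and uniformly for $v\in\gamma$. Hence
\[
 \int_0^\infty P_j(y)Q_k(y)\,dy
 =\frac1{2\pi i}\oint_\gamma\Bigl(1-\frac1v\Bigr)^{k-j-1}\frac{dv}{v^2}
 =\delta_{jk},
\]
as one sees by taking $1-1/v$ as the variable. In particular both families are
linearly independent, and we may use them in \eqref{kernel}. The sum over $k$ is
geometric,
\[
 \sum_{k=0}^{n-1}\frac{(1-1/s)^k}{(1-1/v)^{k+1}}
 =\frac{sv}{s-v}\Bigl(\frac{1-1/s}{1-1/v}\Bigr)^n+\frac{sv}{v-s}.
\]
For each $s\in\Sigma\setminus\gamma$ we integrate the two terms over $\gamma$
separately. The first gives the double integral in \eqref{double}. For the second,
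the only possible singularity of the integrand inside $\gamma$ is the pole $v=s$,
and Cauchy's formula gives the integral over $\Sigma_0$.
\end{proof}

\section{The cubic equation and the choice of contours}\label{sec:contours}

In this section $x>0$ and $F(s)=F(s;x)$. Under the substitution $\zeta=1-s$, the
roots of \eqref{cubic} become the zeros of
\begin{equation}\label{Fprime}
 s^2(s-1)F'(s)=xs^3-xs^2+(1-b)s+b .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:cubic}]
A negative number $s=-u$ is a zero of \eqref{Fprime} if and only if
\begin{equation}\label{udef}
 xu^2+\frac u{1+u}=b .
\end{equation}
For $u>0$ the left-hand side increases from $0$ to $\infty$ with positive
derivative. So there is a unique solution $u>0$, and $x\mapsto u$ is a smooth
decreasing bijection from $(0,\infty)$ onto the interval
$\mathcal J=\{u>0: u/(1+u)<b\}$. The three zeros have sum $1$ and product $-b/x$.
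Therefore
\begin{equation}\label{factor}
 s^2(s-1)F'(s)=x(s+u)\bigl((s-\xi)^2+D\bigr),\qquad
 \xi=\frac{1+u}2,\quad D=\frac b{xu}-\xi^2 .
\end{equation}
The zeros of the quadratic factor have positive sum and positive product, so $-u$
is a simple zero. The function $\theta=1-\xi$ is smooth and strictly increasing
in $x$. If $b<1$, then $\mathcal J$ is bounded, and so is $\theta$.

It remains to find the sign of $D$. By \eqref{udef},
\[
 4xu^2D=u(1+u)-b(1-u)^2=:g(u).
\]
We have $g(0)<0<g(1)$, and the coefficient of $u^2$ is $1-b$. So $g$ has a simple
zero $u_q\in(0,1)$. It has a second positive zero $u_p$ if and only if $b>1$, and
then $u_p>1$. Every positive zero belongs to $\mathcal J$, because it satisfies
$b=u(1+u)/(1-u)^2>u/(1+u)$. Let $q$ and $p_+$ be the values of $x$ that correspond
to $u_q$ and $u_p$, with $p_+=0$ if $b\le1$. Then $D>0$ for $p_+<x<q$, $D=0$ for
$x\in\{p_+,q\}$, and $D<0$ for all other $x>0$.
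\end{proof}

We record from the proof that
\begin{equation}\label{sides}
 \xi<1\ \text{ if } x=q,\qquad\qquad \xi>1\ \text{ if } x=p_+>0 .
\end{equation}

Now we choose the contours. By \eqref{udef}, the number
\begin{equation}\label{mudef}
 \mu=\frac u{b(1+u)}=1-\frac{xu^2}b
\end{equation}
lies in $(0,1)$. We take
\begin{equation}\label{contours}
 \gamma=\bigl\{v: |1-1/v|^2=\mu\bigr\},\qquad
 \Sigma=\partial\,\{s:\Re s\le\xi,\ |\Im s|\le R\},
\end{equation}
both positively oriented. The curve $\gamma$ is a circle around $1$ in the
half-plane $\Re v>1/2$. The Hankel contour $\Sigma$ is the line $\Re s=\xi$ with
its ends bent to the left at a large height $R$. Along these ends,
\begin{equation}\label{tail}
 \Re F(s)=-x|s|+\OO(1),\qquad s\to\infty .
\end{equation}

\begin{lemma}\label{lem:contours}
If $R$ is large enough, then the following hold.
\begin{enumerate}
\item[\rm(a)] The horizontal parts of $\Sigma$ lie outside $\gamma$. For real
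$r$, the point $\xi+ir$ lies inside, on or outside $\gamma$ according as $r^2<D$,
$r^2=D$ or $r^2>D$.
\item[\rm(b)] There is $\ell\in\R$ such that $\Re F<\ell$ on
$\Sigma\setminus\gamma$, $\Re F=\ell$ on $\Sigma\cap\gamma$, and $\Re F>\ell$ on
$\gamma\setminus\Sigma$.
\item[\rm(c)] The function $1/|s-v|$ is locally integrable on
$\Sigma\times\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ exceed the radius of $\gamma$. In the half-plane $\Re s>1/2$ we use the
coordinates
\[
 U=2\Re s-1,\qquad M=\Bigl|1-\frac1s\Bigr|^2=1-\frac U{|s|^2}.
\]
The line $\Re s=\xi$ is $U=u$, the circle $\gamma$ is $M=\mu$, and its interior is
$M<\mu$. At $s=\xi+ir$ we have $M=1-u/(\xi^2+r^2)$, while $\mu=1-u/(\xi^2+D)$.
This proves (a).

Since $2\Re(1/s)=(U+1)/|s|^2=(1+1/U)(1-M)$, we have
\[
 2\Re F(s)=H(U,M):=x(U-1)+b\Bigl(1+\frac1U\Bigr)(1-M)+\log M .
\]
This function is convex in $U$ and concave in $M$. The two equalities in
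\eqref{mudef} read $b(1+1/u)=1/\mu$ and $b(1-\mu)=xu^2$, and they say that
$(u,\mu)$ is a critical point of $H$. With $2\ell=H(u,\mu)$ they give
\begin{equation}\label{key}
 H(U,\mu)-2\ell=\frac{x(U-u)^2}U,\qquad
 H(u,M)-2\ell=1-\frac M\mu+\log\frac M\mu .
\end{equation}
The first expression is positive unless $U=u$. The second is negative (or
$-\infty$, at $s=1$) unless $M=\mu$. This proves (b) on $\gamma$ and on the
vertical part of $\Sigma$. On the horizontal parts $|s|\ge R$, so that for large
$R$,
\[
 \Re F(s)\le x(\xi-1)+\frac{b+1}R
 <x(\xi-1)+\frac12\Bigl(\frac1\mu-1+\log\mu\Bigr)=\ell .
\]

Finally, for $v\in\gamma$ the integral of $1/|s-v|$ over the vertical part of
$\Sigma$ is $\OO\bigl(1+\bigl|\log|\Re v-\xi|\bigr|\bigr)$. This bound is
integrable over $\gamma$, since $\Re v-\xi$ has at most two zeros on the circle,
of order at most two. Thus (c) holds.
\end{proof}

\section{Proofs of the theorems}

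In the first two proofs we fix $x^*>0$, and $F,u,\xi,D,\ell,\gamma,\Sigma$ are the
objects of Section \ref{sec:contours} for $x=x^*$. The letters $x,y$ now denote
local variables in an arbitrary fixed interval $[-L,L]$. Positive constants $C$
and $\delta$ do not depend on $n$, $x$ or $y$.

\begin{proof}[Proof of Theorems \ref{thm:density} and \ref{thm:sine}]
Put $\eta=\sqrt{\max(D,0)}$. By Lemma \ref{lem:contours}(a), $\Sigma_0$ is the
chord from $\xi-i\eta$ to $\xi+i\eta$, which is empty if $\eta=0$. Since
$1-\xi=\theta(x^*)$, formula \eqref{double} gives
\[
 \frac1nK_n\Bigl(x^*+\frac xn,x^*+\frac yn\Bigr)
 =e^{\theta(x^*)(x-y)}\,\frac{\sin\eta(x-y)}{\pi(x-y)}+E_n(x,y),
\]
where
\[
 |E_n(x,y)|\le C\int_\Sigma\oint_\gamma
 e^{n\Re(F(s)-F(v))}\,e^{L|s|}\,|s|^{-\alpha}\,\frac{|dv|\,|ds|}{|s-v|}.
\]
By \eqref{tail} and Lemma \ref{lem:contours}(c), this integral is finite for
$n>L/x^*$. By Lemma \ref{lem:contours}(b), its integrand decreases to $0$ almost
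everywhere as $n\to\infty$. So $E_n\to0$ uniformly on $[-L,L]^2$. The prefactor in
\eqref{gauge} tends uniformly to $e^{-\theta(x^*)(x-y)}$, and therefore
\[
 \frac1n\widetilde K_n\Bigl(x^*+\frac xn,x^*+\frac yn\Bigr)
 \longrightarrow\frac{\sin\eta(x-y)}{\pi(x-y)}
\]
uniformly on $[-L,L]^2$, for every $x^*>0$.

Taking $x=y=0$ we find $\rho(x^*)=\eta/\pi$. If $p_+<x^*<q$, then the non-real
roots of \eqref{cubic} are $1-\xi\pm i\eta$, by \eqref{factor}. Otherwise
$\eta=0$. This proves Theorem \ref{thm:density}. Dividing $x$ and $y$ by
$\rho(x^*)$ gives Theorem \ref{thm:sine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:airy}]
Let $x^*=q$ or $x^*=p_+>0$. Then $D=0$, so $\Sigma$ touches $\gamma$ at $\xi$ and
meets it nowhere else. By \eqref{factor} and \eqref{sides}, $F'$ has a double zero
at $\xi$. Near $\xi$ we can thus write
\[
 F(s)-F(\xi)=-\tfrac13f(s)^3,\qquad f(\xi)=0,\quad f'(\xi)=\kappa,\quad
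 \kappa^3=\frac{x^*(\xi+u)}{\xi^2(1-\xi)},
\]
where $f$ is conformal and is real on the real axis. By \eqref{sides}, $\kappa>0$
at $q$ and $\kappa<0$ at $p_+$. We prove both assertions with $c=1/|\kappa|$. In
both cases the arguments of the kernel are
\[
 x_n=x^*+\kappa xn^{-2/3},\qquad y_n=x^*+\kappa yn^{-2/3}.
\]

We first straighten the contours near $\xi$. Let $\Omega$ be the neighborhood of
$\xi$ that $f$ maps onto the open disk of radius $\varepsilon$ about $0$. If
$\varepsilon$ is small, then $\overline\Omega$ lies in the right half-plane, does
not contain $1$, and meets each of $\Sigma$ and $\gamma$ in a single arc. The
images of these arcs are symmetric about the real axis and tangent to the
imaginary axis at $0$. So, for small $\varepsilon$, their endpoints are
$\varepsilon e^{\pm i\phi}$ and $\varepsilon e^{\pm i\psi}$, respectively, with
$\phi,\psi\in(\pi/3,2\pi/3)$. Lemma \ref{lem:contours}(b) at the endpoints says
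that
\begin{equation}\label{angles}
 \cos3\phi>0>\cos3\psi,\qquad\text{that is,}\qquad \psi<\frac\pi2<\phi .
\end{equation}
We replace each arc by the preimage of the two radii that lead to its endpoints.
By \eqref{angles}, the new contours still satisfy Lemma \ref{lem:contours}(b) and
meet only at $\xi$. The two halves of $\Sigma\setminus\{\xi\}$ are connected,
unbounded and disjoint from $\gamma$, so $\Sigma_0$ is empty.

Since $\theta$ is smooth,
$n\int_{y_n}^{x_n}\theta(r)\,dr=n(1-\xi)(x_n-y_n)+\OO(n^{-1/3})$. By
\eqref{gauge} and \eqref{double}, the quantity
$|\kappa|n^{-2/3}\widetilde K_n(x_n,y_n)$ is therefore $1+\OO(n^{-1/3})$ times
\begin{equation}\label{airyint}
 \frac{|\kappa|n^{1/3}}{(2\pi i)^2}\int_\Sigma\oint_\gamma
 e^{n(F(s)-F(v))+\kappa n^{1/3}(y(s-\xi)-x(v-\xi))}\,
 \frac{v^\alpha}{s^\alpha}\,\frac{dv\,ds}{s-v}.
\end{equation}
Outside $\Omega\times\Omega$ we have $|s-v|\ge\delta$ and
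$\Re(F(s)-F(v))\le-\delta(1+|s|)$, by Lemma \ref{lem:contours}(b), compactness and
\eqref{tail}. The rest of the exponent is $\OO(n^{1/3}(1+|s|))$, so this part of
\eqref{airyint} is exponentially small.

In $\Omega\times\Omega$ we substitute $S=n^{1/3}f(s)$ and $V=n^{1/3}f(v)$. These
variables run along the fixed rays $\arg S=\pm\phi$ and $\arg V=\pm\psi$, up to
modulus $\varepsilon n^{1/3}$, and $n(F(s)-F(v))=(V^3-S^3)/3$. For fixed $S$ and
$V$, as $n\to\infty$,
\[
 \kappa n^{1/3}(s-\xi)\to S,\qquad \kappa n^{1/3}(v-\xi)\to V,\qquad
 \kappa n^{1/3}\,\frac{v^\alpha}{s^\alpha}\,\frac{dv\,ds}{s-v}
 \to\frac{dV\,dS}{S-V}.
\]
So the integrand converges pointwise, uniformly in $x$ and $y$. Since $f$ is
bi-Lipschitz on $\Omega$, it follows from \eqref{angles} that the integrand is
dominated by the integrable function
\[
 \frac C{|S|+|V|}\exp\bigl(-\delta(|S|^3+|V|^3)+C(|S|+|V|)\bigr).
\]

It remains to fix the sign. The circle $\gamma$ passes $\xi$ downwards if $\xi<1$
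and upwards if $\xi>1$, so $V$ runs downwards in both cases. The variable $S$ runs
upwards if $\kappa>0$ and downwards if $\kappa<0$. Orienting both upwards produces
the factor $-\sgn\kappa$. Hence \eqref{airyint} converges, uniformly on
$[-L,L]^2$, to
\[
 \frac1{(2\pi i)^2}
 \int_{\infty e^{-i\phi}}^{\infty e^{i\phi}}
 \int_{\infty e^{-i\psi}}^{\infty e^{i\psi}}
 \frac{e^{V^3/3-xV}}{e^{S^3/3-yS}}\,\frac{dV\,dS}{V-S}
 =\int_0^\infty\Ai(x+r)\Ai(y+r)\,dr .
\]
Here we inserted $1/(V-S)=\int_0^\infty e^{-r(V-S)}\,dr$ and used the contour
integral that defines $\Ai$. Fubini's theorem applies because
$\Re(V-S)\ge\delta(|S|+|V|)$. The right-hand side is the classical integral form
of the Airy kernel \cite{TW1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bessel}]
Now $\beta:=1-b>0$. Let $\HH$ be the Hankel contour that bounds the half-strip
$\{\Re S\le2,\ |\Im S|\le2\}$, so that $|S|\ge2$ on $\HH$. Let $n\ge2$, and in
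\eqref{double} take $\Sigma=n\HH$ and $\gamma=\{|v-1|=1/2\}$. Then $\Sigma_0$ is
empty. We substitute $s=nS$ and $v=n/W$, which gives
\[
 \frac{v^\alpha}{s^\alpha}\,\frac{dv\,ds}{s-v}
 =-\frac{n\,dW\,dS}{S^{\alpha+1}W^{\alpha+1}(W-1/S)} .
\]
The variable $W$ runs over a positively oriented circle around $n$ in the
half-plane $\Re W>1$. In the closed half-plane the integrand is analytic except at
$W=n$, and it is $\OO(|W|^{-n-\alpha-2})$ at infinity. So we may open the circle
into the line $\Re W=1$, traversed downwards. Reversing its direction we obtain
\begin{equation}\label{hard}
 \frac1{n^2}K_n\Bigl(\frac x{n^2},\frac y{n^2}\Bigr)
 =\frac{e^{(x-y)/n}}{(2\pi i)^2}\int_\HH\int_{1-i\infty}^{1+i\infty}
 \frac{e^{yS-x/W}}{S^{\alpha+1}W^{\alpha+1}}\,
 \frac{G_n(1/S)}{G_n(W)}\,\frac{dW\,dS}{W-1/S},
\end{equation}
where $G_n(z)=e^{bz}(1-z/n)^n$.

We have $G_n(z)\to e^{-\beta z}$ locally uniformly, and $|G_n(W)|\ge G_n(1)$ on
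the line. So $G_n(1/S)/G_n(W)$ is uniformly bounded, and it tends to
$e^{\beta(W-1/S)}$. The remaining factors are
$\OO(e^{y\Re S}|S|^{-\alpha-1}|W|^{-\alpha-2})$, which is integrable since $y>0$
and $\alpha>-1$. Thus we can pass to the limit under the integral signs.

In the limit we may subtract $1$ from $e^{\beta(W-1/S)}$, because the $W$-integral
of the subtracted term vanishes, as one sees by closing the line to the right.
Since $\beta>0$, the integrand is $\OO(|W|^{-\alpha-2})$ as $W\to\infty$ in
$\Re W\le2$, and we may then bend the line into $\HH$. Now write
\[
 \frac{e^{\beta(W-1/S)}-1}{W-1/S}=\int_0^\beta e^{r(W-1/S)}\,dr .
\]
On $\HH\times\HH$ we have $\int_0^\beta|e^{r(W-1/S)}|\,dr=\OO(1/|W|)$, so Fubini's
theorem applies. The limit of \eqref{hard} is therefore
\begin{multline*}
 \int_0^\beta
 \Bigl(\frac1{2\pi i}\int_\HH e^{rW-x/W}\frac{dW}{W^{\alpha+1}}\Bigr)
 \Bigl(\frac1{2\pi i}\int_\HH e^{yS-r/S}\frac{dS}{S^{\alpha+1}}\Bigr)\,dr\\
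 =\Bigl(\frac yx\Bigr)^{\alpha/2}
 \int_0^\beta J_\alpha(2\sqrt{rx})\,J_\alpha(2\sqrt{ry})\,dr,
\end{multline*}
by \eqref{schlafli}. Dividing $x$, $y$ and the kernel by $c=4\beta$ turns this into
$(y/x)^{\alpha/2}\,\frac14\int_0^1J_\alpha(\sqrt{rx})J_\alpha(\sqrt{ry})\,dr$. By
Lommel's integral this is the kernel in the theorem, see \cite{TW2}.
\end{proof}

\section{Appendix: the origin at the critical time}

The first half of the last proof also gives the double scaling limit of
\cite{KMW2}. Let $b$ depend on $n$ in such a way that $\sqrt n\,(b-1)\to\tau\in\R$.
This is the case for $t=t^*-t^*(1-t^*)\tau/\sqrt n$. For $n\ge4$ take
$\Sigma=\sqrt n\,\HH$, and substitute $s=\sqrt n\,S$ and $v=\sqrt n/W$. We obtain
\eqref{hard} with $n^2$ replaced by $n^{3/2}$, with prefactor
$e^{(x-y)/\sqrt n}$, and with
\[
 G_n(z)=e^{b\sqrt n\,z}\Bigl(1-\frac z{\sqrt n}\Bigr)^n .
\]
Now $G_n(z)\to e^{\tau z-z^2/2}$ locally uniformly, and again
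$|G_n(W)|\ge G_n(1)$ on the line $\Re W=1$. By dominated convergence, locally
uniformly in $x,y>0$,
\[
 \lim_{n\to\infty}\frac1{n^{3/2}}
 K_n\Bigl(\frac x{n^{3/2}},\frac y{n^{3/2}}\Bigr)
 =\frac1{(2\pi i)^2}\int_\HH\int_{1-i\infty}^{1+i\infty}
 \frac{e^{yS+\tau/S-1/(2S^2)}}{e^{x/W+\tau W-W^2/2}}\,
 \frac{dW\,dS}{S^{\alpha+1}W^{\alpha+1}(W-1/S)} .
\]
In the integration variables $-S$ and $-1/W$, this is the critical kernel of
\cite[Theorem 1.2]{KMW2}.

\end{document}
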